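\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{no}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}

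\begin{document}

\title[Category of conjugacy classes]{Lusternik--Schnirelmann category of conjugacy classes: \\ the Hunziker--Sepanski conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Hunziker and Sepanski that the conjugacy class $\Gr_k(\HH^n)\subset\Sp(n)$ has relative category $\min(k,n-k)$. For every fixed $k\ge1$ this category tends to infinity with $n$, and it is $o(n)$. We also determine, in all simple types, which distinguished conjugacy classes are contractible in the group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $G$ be a compact, simple, simply connected Lie group of rank $r$. For a subspace $Y\subset G$, the relative category $\cat_G(Y)$ is the least $m$ such that $Y$ is covered by $m+1$ open sets contractible in $G$. Computing $\cat(G)=\cat_G(G)$ is part of the first problem on Ganea's list \cite{Ga}.

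Let $v_0,\dots,v_r$ be the vertices of the fundamental alcove. The conjugacy classes $\calO_k$ of the elements $\exp v_k$ are called \emph{distinguished}. By covering the alcove with the stars of its vertices, Hunziker and Sepanski \cite{HS} proved
$$\cat(G)+1\le\sum_{k=0}^r\bigl(\cat_G(\calO_k)+1\bigr).$$
For $G=\Sp(n)$, the class $\calO_k\cong\Gr_k(\HH^n)$ consists of the involutions whose $(-1)$-eigenspace has dimension $k$. Put
$$c(n,k)=\cat_{\Sp(n)}(\calO_k).$$
They conjectured that $c(n,k)=\min(k,n-k)$ \cite[Conjecture 1]{HS}. The inequality $\le$ is the half needed to bound $\cat\Sp(n)$. We show that this half fails for every $k\ge1$ once $n$ is large.

\begin{thm}[Theorems~\ref{thm:small}, \ref{thm:unbounded} and \ref{thm:upper}]\label{intro:main}
The numbers $c(n,k)$ have the following properties.
\begin{enumerate}
\item $c(n,k)\ge2$ for $n\ge3$ and $0<k<n$, and $c(3,1)=2$.
\item $\min_{0<k<n}c(n,k)\to\infty$ as $n\to\infty$.
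\item For fixed $k$, we have $c(n,k)/n\to0$ as $n\to\infty$.
\end{enumerate}
\end{thm}

Part (3) should be compared with the bound $c(n,k)\le\cat\Gr_k(\HH^n)=k(n-k)$. For $k=1$ the theorem also describes the quasi-projective space
$$Q_n=\{1+v(\lambda-1)v^*:\ v\in\HH^n,\ |v|=1,\ \lambda\in\Sp(1)\}\subset\Sp(n).$$

\begin{cor}[Corollary~\ref{cor:Qn}]\label{intro:Qn}
Both $\cat_{\Sp(n)}(Q_n)$ and $\cat(Q_n)$ tend to infinity, and both are $o(n)$.
\end{cor}

Our second theorem decides when the relative category is zero, for every $G$.

\begin{thm}[Theorem~\ref{thm:contractible}]\label{intro:contractible}
A distinguished conjugacy class is contractible in $G$ if and only if it is a point or the class $S^6\subset\Spin(7)$.
\end{thm}

Outside types $B_n$ ($n\ge3$) and $F_4$, Theorem~\ref{thm:contractible} treats all conjugacy classes. The method also shows that the Grassmannians in spin groups have linearly growing category (Corollary~\ref{cor:spin}), in contrast with Theorem~\ref{intro:main}(3).

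\begin{rmk}
The values $\cat\Sp(n)=1,3,5$ for $n=1,2,3$ are known, and $n+2\le\cat\Sp(n)\le n(n+1)/2$ for $n\ge3$; see \cite{FGST,IM,MP}. Grant \cite{Gr} showed that the twistor bundle $\CC P^5\to\HH P^2$ has sectional category $2$. By Lemma~\ref{lem:cover} this number bounds $c(3,1)$ from above, so Theorem~\ref{intro:main}(1) refines his lower bound.

The number $\cat_{\Sp(n)}(Q_n)$ is the subject of the preprint \cite{MT}. As we understand it, that preprint asserts the value $2$ for all $n$. We have not examined its proof, but Corollary~\ref{intro:Qn} excludes any bound independent of $n$.
\end{rmk}

\begin{rmk}
Our proof gives no explicit rate in (2) or (3). We do not decide whether the conjectured value is correct for large $k$ close to $n/2$. Nor do we decide the bound on $\cat\Sp(n)$ that \cite{HS} deduce from their conjecture.
\end{rmk}

\subsection{Ideas and strategies}
The inclusion $\calO_k\subset\Sp(n)$ is zero in reduced ordinary cohomology, so we use stable cohomotopy. Applying the $J$-homomorphism to the adjoint representation gives a class $u$ on $\Sp(n)$. The class $\calO_k$ receives a map from a space form $S^{4N-1}/Q$, where $Q$ is the quaternion group of order $8$. On this space $u$ comes from a non-nilpotent element of the Burnside ring of $Q$. By the Segal conjecture, any given power of $u$ is then nonzero for large $N$. The use of the Segal conjecture to obtain unbounded category-type invariants goes back to work of Bartsch \cite{Ba} on Borsuk--Ulam theorems.

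For the upper bound, note that an involution can be rotated to the identity wherever its $(-1)$-eigenbundle has a complex structure. The obstruction to such a structure is an Euler class which vanishes in complex cobordism. We use the nilpotence theorem to kill this obstruction on a long range of cells with few additional open sets.

Section~\ref{sec:pre} collects the tools. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:types} treats general $G$.

\section{Preliminaries on category and cohomotopy}\label{sec:pre}

\subsection{The category of a map}
Let $f:X\to G$ be a map from a finite complex. Define $\cat(f)$ to be the least $m$ such that $X$ is covered by $m+1$ open sets on which $f$ is null-homotopic. If $Y\subset G$ is a neighbourhood retract, then $\cat_G(Y)$ is the category of the inclusion. The number $\cat(f)$ does not increase under precomposition. It is unchanged by homotopies, and hence by translations in $G$. The following is standard.

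\begin{lem}\label{lem:cup}
If $\cat(f)<m$, then $f^{\wedge m}\circ\Delta:X\to G^{\wedge m}$ is null-homotopic. In particular $f^*(u)^m=0$ for every class $u$ on $G$, in a multiplicative cohomology theory, that vanishes at the identity.
\end{lem}

\begin{proof}
After subdivision, $X$ is a union of subcomplexes $X_1,\dots,X_m$ on which $f$ is null-homotopic. Deform $f$ to a map $f_i$ that sends $X_i$ to the identity. Then $(f_1\wedge\dots\wedge f_m)\circ\Delta$ is constant.
\end{proof}

\subsection{Automorphisms of vector bundles}
An orthogonal automorphism of a real vector bundle over $X$ has a class in $KO^{-1}(X)=[X,O]$. To define it, add the identity of a complementary bundle. The class is additive under direct sums. The automorphism $-1$ of a bundle $\xi$ has class $\eta[\xi]$, where $\eta$ generates $KO^{-1}(\mathrm{pt})=\ZZ/2$. If $\xi$ has a complex structure then $\eta[\xi]=0$, since $e^{it}$ joins $1$ to $-1$.

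Suppose that $\Ad f(x)$ is an involution for every $x\in X$, and let $W$ be its $(-1)$-eigenbundle. Then
\begin{equation}\label{eq:Ad}
[\Ad\circ f]=\eta[W]\quad\text{in }KO^{-1}(X).
\end{equation}

Write $\pi^0(X)$ for the unreduced stable cohomotopy ring. The maps $O(M)\to\Omega^MS^M$ define a natural homomorphism $J:KO^{-1}(X)\to\pi^0(X)^\times$.

\subsection{The Burnside ring}
Let $Q=\{\pm1,\pm i,\pm j,\pm k\}\subset\Sp(1)$, and let $A(Q)$ be its Burnside ring, with augmentation ideal $\mathfrak a$. We identify $A(Q)$ with the equivariant cohomotopy ring $\pi^0_Q(\mathrm{pt})$; see \cite{tD}. Let $\varphi:A(Q)\to\ZZ$ be the ring homomorphism that counts the $Q$-fixed points of a finite $Q$-set. On an equivariant self-map of a representation sphere, $\varphi$ is the degree on $Q$-fixed points.

The group $Q$ acts freely, by right multiplication, on the unit sphere $Y_N\subset\HH^N$. This gives compatible ring homomorphisms
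$$\alpha_N:A(Q)\to\pi^0_Q(Y_N)\cong\pi^0(Y_N/Q).$$
For a real representation $V$ of $Q$, let $\varepsilon_V\in A(Q)$ be the class of $-1:S^V\to S^V$. Then
\begin{equation}\label{eq:eps}
\varphi(\varepsilon_V)=(-1)^{\dim V^Q},\qquad \alpha_N(\varepsilon_V)=J\bigl(\eta[Y_N\times_QV]\bigr).
\end{equation}
The second formula holds because, in $\pi^0_Q(Y_N)$, both sides are represented by the fibrewise map $-1$ of $Y_N\times S^V$.

\begin{lem}\label{lem:segal}
If $x\in A(Q)$ and $\varphi(x)\ne0$, then $\alpha_N(x)\neq0$ for all large $N$.
\end{lem}

\begin{proof}
The Segal conjecture, proved by Carlsson \cite{Ca}, states that the natural map $A(Q)^\wedge_{\mathfrak a}\to\pi^0(BQ)$ is an isomorphism. The groups $\pi^{-1}(Y_N/Q)$ are finite, so $\pi^0(BQ)=\lim_N\pi^0(Y_N/Q)$. It therefore suffices to show that $x$ is nonzero in the completion.

A finite $Q$-set and its fixed set have the same cardinality modulo $2$. Hence $\varphi(\mathfrak a^j)\subset2^j\ZZ$ for all $j$, and $x\notin\bigcap_j\mathfrak a^j$.
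\end{proof}

\section{Lower bounds for the symplectic groups}\label{sec:lower}

We prove parts (1) and (2) of Theorem~\ref{intro:main} in three steps:
\begin{itemize}
\item Section~\ref{sec:reduce} reduces the problem to projective spaces.
\item Section~\ref{sec:small} detects the first counterexample by $\eta^2$.
\item Section~\ref{sec:unbounded} proves unboundedness.
\end{itemize}

\subsection{Reflections}\label{sec:reduce}
We regard $\HH^n$ as a right vector space. For $N\le n$, define
$$\rho_{N,n}:\HH P^{N-1}\to\Sp(n)$$
by sending a line $\ell\subset\HH^N\subset\HH^n$ to the map which is $-1$ on $\ell$ and $1$ on $\ell^\perp$.

\begin{lem}\label{lem:reduce}
Let $0<k<n$ and $N=\max(k,n-k)+1$. Then $c(n,k)\ge\cat(\rho_{N,n})$.
\end{lem}

\begin{proof}
Since $\calO_{n-k}=-\calO_k$, we may assume $N=n-k+1$. The translate of $\rho_{N,n}$ by $\mathrm{diag}(1_N,-1_{k-1})$ takes values in $\calO_k$.
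\end{proof}

\subsection{The first counterexample}\label{sec:small}
The smash product argument below is of the kind used to compute the weak category of $\Sp(3)$ in \cite{FGST}. We first recall a classical fact.

\begin{lem}\label{lem:sphere}
For $n\ge2$, the class $\calO_n=S^{2n}\subset\Spin(2n+1)$ is contractible in the group if and only if $n=3$. For $n\geq2$, the map $\rho_{2,n}$ generates $\pi_4\Sp(n)=\ZZ/2$.
\end{lem}

\begin{proof}
The composite $S^{2n}\to\SO(2n+1)$ is $v\mapsto2vv^T-1$. Up to translation, this is the clutching map of $TS^{2n+1}$ \cite[\S23]{St}. The only parallelizable spheres of positive dimension are $S^1$, $S^3$ and $S^7$ \cite{BM}. This proves the first claim.

Under $\Sp(2)\cong\Spin(5)$, the map $\rho_{2,2}$ is the inclusion of the class $S^4$, so it is essential. The inclusions $\Sp(1)\subset\Sp(2)\subset\Sp(n)$ induce isomorphisms on $\pi_4$.
\end{proof}

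\begin{thm}\label{thm:small}
We have $c(n,k)\ge2$ for $n\ge3$ and $0<k<n$. Moreover $c(3,1)=2$.
\end{thm}

\begin{proof}
Since $\cat\HH P^2=2$, we have $c(3,1)\le2$. By Lemma~\ref{lem:reduce}, it remains to prove $\cat(\rho_{3,n})\ge2$. Translate $\rho_{3,n}$ to a based map $f$, and put $Z=\Sp(n)\wedge\Sp(n)$.

The square of a generator of $H^4(\HH P^2)$ generates $H^8(\HH P^2)$. Thus, up to sign, the reduced diagonal of $\HH P^2$ is homotopic to
$$\HH P^2\xrightarrow{\ q\ }S^8=S^4\wedge S^4\subset\HH P^2\wedge\HH P^2,$$
where $q$ collapses $S^4$. By Lemma~\ref{lem:sphere}, $f|_{S^4}$ is homotopic to the generator $\eta:S^4\to S^3=\Sp(1)$ followed by the inclusion. Hence $(f\wedge f)\circ\Delta$ is homotopic to
$$\HH P^2\xrightarrow{\ q\ }S^8\xrightarrow{\ \eta^2\ }S^6\subset Z.$$

The complex $Z$ is obtained from $S^6$ by attaching cells of dimension at least $10$. So $\eta^2\ne0$ in $\pi_8Z$, and $\pi_5Z=0$. The exact sequence $\pi_5Z\to\pi_8Z\to[\HH P^2,Z]$ shows that the composite is essential. Now apply Lemma~\ref{lem:cup}.
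\end{proof}

\subsection{Unboundedness}\label{sec:unbounded}

\begin{thm}\label{thm:unbounded}
For every $m$ there is $N_0$ such that $\cat(\rho_{N,n})\ge m$ whenever $n\ge N\ge N_0$. Consequently $c(n,k)\ge m$ whenever $n\ge2N_0$ and $0<k<n$.
\end{thm}

\begin{proof}
Consider the class
$$u=1-J[\Ad]\in\pi^0(\Sp(n)).$$
It vanishes at the identity. Let $L$ be the tautological line bundle on $\HH P^{N-1}$, and let $L^\perp$ be its complement in $\HH^n$. The $(-1)$-eigenbundle of $\Ad\circ\rho_{N,n}$ is $W=\Hom_\HH(L,L^\perp)$, and
$$W\oplus\End_\HH(L)=\Hom_\HH(L,\HH^n).$$
Left multiplication by $i$ on $\HH^n$ is a complex structure on the right hand side. Since $2\eta=0$, formula \eqref{eq:Ad} gives
$$[\Ad\circ\rho_{N,n}]=\eta[W]=\eta[\End_\HH(L)].$$

Pull back along the projection $p:Y_N/Q\to\HH P^{N-1}$. Then $p^*\End_\HH(L)=Y_N\times_QV$, where $V=\HH$ and $Q$ acts by conjugation. By \eqref{eq:eps},
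$$p^*\rho_{N,n}^*(u)=\alpha_N(x),\qquad x=1-\varepsilon_V\in A(Q).$$
The element $x$ depends on neither $N$ nor $n$.

As $V^Q=\RR$, we have $\varphi(x)=2$, and so $\varphi(x^m)=2^m\ne0$. By Lemma~\ref{lem:segal}, there is $N_0$ with $\alpha_N(x)^m\ne0$ for all $N\ge N_0$. Therefore $\rho_{N,n}^*(u)^m\ne0$. Lemmas~\ref{lem:cup} and \ref{lem:reduce} now give both assertions.
\end{proof}

\section{Upper bounds for the symplectic groups}\label{sec:upper}

In this section $k\ge1$ is fixed. The steps are as follows:
\begin{itemize}
\item Section~\ref{sec:joins} obtains categorical covers from equivariant maps to joins.
\item Section~\ref{sec:euler} recalls the stable obstruction to such maps.
\item Section~\ref{sec:induction} shows that it vanishes, using Appendix~\ref{app}.
\end{itemize}

\subsection{Complex structures and joins}\label{sec:joins}

\begin{no}
\begin{enumerate}
\item $K=\Sp(k)$, and $F=\{a\in\mathfrak{sp}(k):a^2=-1\}\cong\Sp(k)/U(k)$.
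\item $F^{*m}$ is the $m$-fold join of $F$.
\item $BK=\Gr_k(\HH^\infty)$ carries its Schubert cells, all of even dimension.
\item $E_d\subset EK$ is the preimage of the $d$-skeleton of $BK$. It is $(d-1)$-connected, because the pair $(EK,E_d)$ is $d$-connected.
\end{enumerate}
\end{no}

\begin{lem}\label{lem:cover}
Put $d=4k(n-k)$. If there is a $K$-map $E_d\to F^{*m}$, then $c(n,k)<m$.
\end{lem}

\begin{proof}
The frame bundle of the tautological bundle $\xi$ on $\Gr_k(\HH^n)$ lies in $E_d$, so it maps to $F^{*m}$. The join coordinates give a cover of $\Gr_k(\HH^n)$ by $m$ open sets, over each of which the frame bundle maps equivariantly to $F$.

Over such a set, $\xi$ has a skew-adjoint $\HH$-linear endomorphism $a$ with $a^2=-1$. The homotopy
\begin{equation}\label{eq:rotate}
\exp(\pi ta)\oplus1_{\xi^\perp},\qquad0\le t\le1,
\end{equation}
joins the constant map to the inclusion into $\Sp(n)$.
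\end{proof}

\subsection{Stable Euler classes}\label{sec:euler}
Let $Y$ be a free $K$-CW complex, and let $Z$ be a spectrum with $K$-action, that is, a local system of spectra on $BK$. Write $Z^0(Y)$ for the group of homotopy classes of equivariant maps $\Sigma^\infty Y_+\to Z$. A cofibre sequence in $Z$ gives an exact sequence of these groups, and there are products $Z^0(Y)\otimes Z'^{\,0}(Y)\to(Z\wedge Z')^0(Y)$. For finite $Y$, induction over cells gives
\begin{equation}\label{eq:cells}
Z^0(Y)=0\quad\text{if $\pi_iZ=0$ whenever $Y/K$ has a cell of dimension $i$.}
\end{equation}

For a $K$-space $A$, let $A^\diamond$ be the cofibre of $A_+\to S^0$, which is the unreduced suspension of $A$. The map $S^0\to A^\diamond$ defines the \emph{Euler class} $e_A\in(A^\diamond)^0(Y)$. We have $(A*B)^\diamond\simeq A^\diamond\wedge B^\diamond$ and $e_{A*B}=e_Ae_B$. The next criterion is well known; see \cite{KW}.

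\begin{lem}\label{lem:stable}
Suppose that $A$ is $(s-1)$-connected, $s\ge2$, and $\dim Y/K\le2s-2$. If $e_A=0$ in $(A^\diamond)^0(Y)$, then there is a $K$-map $Y\to A$.
\end{lem}

\begin{proof}
Let $P$ be the space of paths in $\Omega^\infty\Sigma^\infty A^\diamond$ joining the two poles. A null-homotopy of $e_A$ is a $K$-map $Y\to P$. The meridians define a $K$-map $A\to P$. Non-equivariantly, this is the stabilization map of $A$, so it is $(2s-1)$-connected by Freudenthal's theorem. Since $Y$ is free, the map $Y\to P$ lifts to $A$ up to homotopy, cell by cell.
\end{proof}

\subsection{Sublinear growth}\label{sec:induction}
Let $\Sph$ be the sphere spectrum, and let $\II$ be the fibre of the unit $\Sph\to MU$. Both carry the trivial $K$-action.

\begin{prop}\label{prop:step}
Let $j,w\geq1$ be such that $\II^{\wedge j}\to\Sph\to\tau_{\le w}\Sph$ is null. Then for every $s\ge w+2$ there is a $K$-map
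$$E_{s+w}\to E_s*F^{*j}.$$
\end{prop}

\begin{proof}
Put $Y=E_{s+w}$ and $Z=E_s^\diamond\wedge(F^\diamond)^{\wedge j}$. The join is $(s-1)$-connected and $s+w\le2s-2$. By Lemma~\ref{lem:stable}, it suffices to show that
$$e=e_{E_s}\,e_F^{\,j}\in Z^0(Y)$$
is zero.

The space $F$ is connected and has only even cells, so $\pi_*(MU\wedge F^\diamond)$ lies in odd degrees. The complex $Y/K$ has only even cells. By \eqref{eq:cells}, $(MU\wedge F^\diamond)^0(Y)=0$. Thus $e_F$ lifts to $(\II\wedge F^\diamond)^0(Y)$, and $e$ lifts to $(\II^{\wedge j}\wedge Z)^0(Y)$. By the hypothesis on $j$ and $w$, the class $e$ lies in the kernel of
\begin{equation}\label{eq:inj}
Z^0(Y)\to(\tau_{\le w}\Sph\wedge Z)^0(Y).
\end{equation}

On the other hand, $Z$ is $s$-connected, so $\tau_{>w}\Sph\wedge Z$ is $(s+w+1)$-connected. By \eqref{eq:cells}, $(\tau_{>w}\Sph\wedge Z)^0(Y)=0$. Hence \eqref{eq:inj} is injective, and $e=0$.
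\end{proof}

\begin{thm}\label{thm:upper}
For every $\delta>0$ there is a constant $C$ such that, for all $d$, there is a $K$-map $E_d\to F^{*m}$ with $m\le\delta d+C$. Consequently $c(n,k)=o(n)$ for fixed $k$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:nil}, we can choose $j$ and $w$ as in Proposition~\ref{prop:step} with $j\le\delta w$. Put $s=w+2$. The join $F^{*(s+1)}$ is $(s-1)$-connected, so there is a $K$-map $E_s\to F^{*(s+1)}$. Applying Proposition~\ref{prop:step} $t$ times gives
$$E_{s+tw}\to E_s*F^{*tj}\to F^{*(s+1+tj)}.$$
Take $t=\lceil d/w\rceil$. Then $E_d\subset E_{s+tw}$ and $s+1+tj\le\delta d+s+1+j$. The last assertion follows from Lemma~\ref{lem:cover}.
\end{proof}

\begin{cor}\label{cor:Qn}
Both $\cat_{\Sp(n)}(Q_n)$ and $\cat(Q_n)$ tend to infinity, and both are $o(n)$.
\end{cor}

\begin{proof}
The class $\calO_1$ is the locus $\lambda=-1$ in $Q_n$. Hence $c(n,1)\le\cat_{\Sp(n)}(Q_n)\le\cat(Q_n)$, and Theorem~\ref{thm:unbounded} gives the first claim.

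The open set $\lambda\ne-1$ contracts in $Q_n$ by replacing $\lambda$ with $\exp(t\log\lambda)$. The open set $Q_n\setminus\{1\}$ is a disc bundle over $\calO_1$, and deformation retracts onto it. For $k=1$, the homotopies \eqref{eq:rotate} stay inside $Q_n$. By Theorem~\ref{thm:upper}, $Q_n$ is covered by $o(n)$ open sets contractible in $Q_n$.
\end{proof}

\section{Contractible conjugacy classes}\label{sec:types}

We return to a general $G$. Section~\ref{sec:faces} gives one sufficient and one necessary condition for contractibility, both read off from the face of the alcove. Section~\ref{sec:classify} treats the cases where they differ.

\subsection{Two invariants of a face}\label{sec:faces}

\begin{no}
\begin{enumerate}
\item $T\subset G$ is a maximal torus, and $\exp:\mathfrak t\to T$ is normalized to have the coroot lattice as its kernel.
\item $\alpha_1,\dots,\alpha_r$ are the simple roots in Bourbaki's order, $\theta$ is the highest root, and $\alpha_0=1-\theta$.
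\item $\theta=\sum_{i\ge1}m_i\alpha_i$ and $\theta^\vee=\sum_{i\ge1}m_i^\vee\alpha_i^\vee$, and $m_0=m_0^\vee=1$.
\item For $x$ in the closed alcove, $\calO(x)$ is the class of $\exp x$, and $D(x)=\{i:\alpha_i(x)>0\}$. Thus $D(v_k)=\{k\}$.
\item $d(x)=\gcd\{m_i:i\in D(x)\}$ and $d^\vee(x)=\gcd\{m_i^\vee:i\in D(x)\}$.
\item $\gamma$ is a generator of $H^3(G;\ZZ)$.
\end{enumerate}
\end{no}

\begin{lem}\label{lem:d}
If $d(x)=1$, then $\calO(x)$ is contractible in $G$.
\end{lem}

\begin{proof}
Choose integers $n_i$, vanishing for $i\notin D(x)$, with $\sum n_im_i=1$. Since $\sum_{i\ge0}m_i\alpha_i=1$, there is $y\in\mathfrak t$ with $\alpha_i(y)=n_i$ for all $i$. Then $\exp y$ is central.

The centralizer of $\exp x$ is generated by $T$ and the root subgroups of the $\alpha_i$ with $i\notin D(x)$. These $\alpha_i$ vanish on the segment from $x$ to $y$. So $g\exp((1-t)x+ty)g^{-1}$ is a well-defined homotopy on $\calO(x)$, ending at a constant map.
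\end{proof}

The next statement is known from the theory of the basic gerbe \cite{Me}. We include a direct proof.

\begin{lem}\label{lem:dvee}
If $\gamma$ restricts to zero on $\calO(x)$, then $d^\vee(x)=1$.
\end{lem}

\begin{proof}
We may assume $0\notin D(x)$, so that $\theta(x)=1$. Let $C$ be the mapping cone of the projection $G/T\to\calO(x)$. The formula $(gT,t)\mapsto g\exp(tx)g^{-1}$ extends the inclusion of $\calO(x)$ to a map $\Phi:C\to G$. By assumption, $\Phi^*\gamma$ is the coboundary of a class $\lambda\in H^2(G/T;\ZZ)$.

For a root $\alpha$, let $S_\alpha\subset G/T$ be the orbit of the base point under the root subgroup $\SU(2)_\alpha$. This $2$-sphere represents $\alpha^\vee$ in $H_2(G/T)$, which is the coroot lattice. If $\alpha(x)\in\ZZ$, then $S_\alpha$ maps to a point of $\calO(x)$. In that case $\Phi$ restricts to a map $\Phi_\alpha:\Sigma S_\alpha\to G$, and
$$\lambda(\alpha^\vee)=\pm\langle\gamma,\Phi_{\alpha*}[\Sigma S_\alpha]\rangle.$$

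If $\alpha(x)=0$, then $\Phi_\alpha$ factors through an interval, so $\lambda(\alpha^\vee)=0$. For $\alpha=\theta$ and $g\in\SU(2)_\theta$ we have
$$g\exp(tx)g^{-1}=\exp\bigl(t(x-\theta^\vee/2)\bigr)\cdot g\exp(t\theta^\vee/2)g^{-1}.$$
The first factor depends only on $t$. The second is a homeomorphism $\Sigma S_\theta\to\SU(2)_\theta$, and this subgroup generates $\pi_3G$ \cite{BS}. Therefore
$$\pm1=\lambda(\theta^\vee)=\sum_{i\in D(x)}m_i^\vee\lambda(\alpha_i^\vee),$$
which gives $d^\vee(x)=1$.
\end{proof}

\subsection{The classification}\label{sec:classify}

\begin{thm}\label{thm:contractible}
Assume either that $x$ is a vertex, or that $G$ is not of type $B_n$ \textup{($n\ge3$)} or $F_4$. Then $\calO(x)$ is contractible in $G$ if and only if $d(x)=1$, or $G=\Spin(7)$ and $x=v_3$.
\end{thm}

Since $\exp v_k$ is central exactly when $m_k=1$, this contains Theorem~\ref{intro:contractible}.

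\begin{proof}
By Lemmas~\ref{lem:d} and \ref{lem:dvee}, we may assume $d(x)>1$ and $d^\vee(x)=1$. Then $G$ is not simply laced. Inspection of the coefficients $m_i$ and $m_i^\vee$ leaves four cases.

\emph{Type $C_n$, $n\ge2$, with $0,n\notin D(x)$.} Both $-1$ and $1$ are eigenvalues of $\exp x$. Conjugating by the copy of $\Sp(2)$ acting on two such eigenlines gives a map $S^4\to\calO(x)$. Up to conjugation and translation it is $\rho_{2,n}$, which is essential by Lemma~\ref{lem:sphere}.

\emph{Type $B_n$, $n\geq3$, with $x=v_n$.} This is Lemma~\ref{lem:sphere}.

\emph{Type $F_4$, with $x=v_4$.} Here $\exp x$ is an involution and $\calO(x)=F_4/\Spin(9)$ is the Cayley plane. By \eqref{eq:Ad}, the restriction of $[\Ad]$ to $\calO(x)$ is $\eta[T\calO(x)]$. On a projective line $S^8$, the tangent bundle of the Cayley plane has $w_8\ne0$. Its reduced class is therefore an odd multiple of a generator $\beta$ of $\widetilde{KO}(S^8)$. Since $\eta\beta\ne0$ by Bott periodicity, the inclusion is essential.

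\emph{Type $G_2$, with $x=v_1$.} Here $\calO(x)=G_2/\SU(3)=S^6$. Chaves and Rigas \cite{CR} proved that this conjugacy class generates $\pi_6(G_2)=\ZZ/3$.
\end{proof}

\begin{cor}\label{cor:spin}
Let $k\ge2$ and $m\ge2k+3$. The distinguished class $\calO_k\subset\Spin(m)$, which is the Grassmannian of oriented $2k$-planes in $\RR^m$, satisfies
$$\lfloor(m-2k)/3\rfloor\le\cat_{\Spin(m)}(\calO_k)\le2k(m-2k)/3.$$
\end{cor}

\begin{proof}
We have $m_k^\vee=2$, so $\gamma|_{\calO_k}\neq0$ by Lemma~\ref{lem:dvee}. The space $\calO_k$ is simply connected, with $H_2=\ZZ/2$ and no odd rational cohomology. Hence $H^3(\calO_k;\ZZ)=\ZZ/2$, and the reduction of $\gamma|_{\calO_k}$ modulo $2$ is $Sq^1w_2=w_3$, where $w_i$ refers to the tautological bundle. The map $\calO_k\to B\SO(2k)$ is $(m-2k)$-connected. Thus $w_3^j\ne0$ for $3j\le m-2k$, and Lemma~\ref{lem:cup} gives the lower bound.

As $\Spin(m)$ is $2$-connected, the inclusion factors up to homotopy through the quotient of $\calO_k$ by its $2$-skeleton. This quotient is $2$-connected of dimension $2k(m-2k)$, so its category is at most a third of that number.
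\end{proof}

\appendix

\section{The nilpotence theorem}\label{app}

\subsection{The vanishing curve}
We use the following consequence of the nilpotence theorem \cite{DHS}. It is due to Hopkins and Smith; see \cite[Proposition 3.28 and Theorem 3.30]{Ma}.

\begin{thm}\label{thm:HS}
Fix a prime $p$ and $\delta>0$. For all large $w$, and for every connective $p$-local spectrum $X$, every element of $\pi_wX$ of $MU$-Adams filtration at least $\delta w$ is zero.
\end{thm}

\subsection{An integral form}

\begin{prop}\label{prop:nil}
Fix $\delta>0$ and put $j=\lceil\delta w\rceil$. For all large $w$, the map $\II^{\wedge j}\to\Sph\to\tau_{\le w}\Sph$ is null.
\end{prop}

\begin{proof}
The spectrum $\II^{\wedge j}$ is connective and of finite type. Let $A$ be a finite $w$-skeleton of it. The cofibre of $A\to\II^{\wedge j}$ is $w$-connected, so it has no nonzero maps to $\tau_{\le w}\Sph$. It therefore suffices to show that the composite $\phi:A\to\II^{\wedge j}\to\Sph$ is null. The group $[A,\Sph]$ is finitely generated, so we may check this one prime at a time.

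Suppose that $2p-3>1/\delta$. After localization at $p$, the map $\II\to\Sph$ factors through the fibre of $\Sph_{(p)}\to BP$, whose lowest cell has dimension $2p-3$. So $\phi$ factors through a spectrum with no cells below dimension $j(2p-3)>w$. Hence $\phi$ is null at $p$.

Only finitely many primes remain. Let $DA$ be the Spanier--Whitehead dual of $A$, and regard $\phi$ as an element of $\pi_w(\Sigma^wDA)$. The spectrum $\Sigma^wDA$ is connective. The element $\phi$ lifts to $\II^{\wedge j}\wedge\Sigma^wDA$, so it has $MU$-Adams filtration at least $j$. By Theorem~\ref{thm:HS}, it vanishes at each remaining prime once $w$ is large.
\end{proof}

\begin{thebibliography}{FGST}

\bibitem[Ba]{Ba} T. Bartsch, \emph{On the existence of Borsuk--Ulam theorems}, Topology 31 (1992), 533--543.

\bibitem[BM]{BM} R. Bott and J. Milnor, \emph{On the parallelizability of the spheres}, Bull. Amer. Math. Soc. 64 (1958), 87--89.

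\bibitem[BS]{BS} R. Bott and H. Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. 80 (1958), 964--1029.

\bibitem[Ca]{Ca} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984), 189--224.

\bibitem[CR]{CR} L. M. Chaves and A. Rigas, \emph{On a conjugate orbit of $G_2$}, Math. J. Okayama Univ. 33 (1991), 155--161.

\bibitem[DHS]{DHS} E. Devinatz, M. Hopkins and J. Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. 128 (1988), 207--241.

\bibitem[FGST]{FGST} L. Fern\'andez-Su\'arez, A. G\'omez-Tato, J. Strom and D. Tanr\'e, \emph{The Lusternik--Schnirelmann category of $\Sp(3)$}, arXiv:math/0111263.

\bibitem[Ga]{Ga} T. Ganea, \emph{Some problems on numerical homotopy invariants}, Lecture Notes in Math. 249, Springer, 1971.

\bibitem[Gr]{Gr} M. Grant, \emph{Secondary cohomology operations and sectional category}, arXiv:2512.19461.

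\bibitem[HS]{HS} M. Hunziker and M. R. Sepanski, \emph{Distinguished orbits and the L-S category of simply connected compact Lie groups}, arXiv:0901.2157.

\bibitem[IM]{IM} N. Iwase and M. Mimura, \emph{L-S categories of simply-connected compact simple Lie groups of low rank}, arXiv:math/0202122.

\bibitem[KW]{KW} J. R. Klein and E. B. Williams, \emph{Homotopical intersection theory I}, Geom. Topol. 11 (2007), 939--977.

\bibitem[Ma]{Ma} A. Mathew, \emph{Examples of descent up to nilpotence}, arXiv:1701.01528.

\bibitem[Me]{Me} E. Meinrenken, \emph{The basic gerbe over a compact simple Lie group}, Enseign. Math. 49 (2003), 307--333.

\bibitem[MP]{MP} E. Mac\'ias-Virg\'os and M. J. Pereira-S\'aez, \emph{An upper bound for the Lusternik--Schnirelmann category of the symplectic group}, arXiv:1202.5570.

\bibitem[MT]{MT} E. Mac\'ias-Virg\'os and D. Tanr\'e, \emph{Subspace Lusternik--Schnirelmann category of quasi-projective quaternionic spaces}, arXiv:2509.20210.

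\bibitem[St]{St} N. Steenrod, \emph{The topology of fibre bundles}, Princeton University Press, 1951.

\bibitem[tD]{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\end{thebibliography}

\end{document}
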